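# The discrete volume-preserving fractional mean curvature flow converges to a ball in every dimension, at a rate independent of the time step

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Gennaro, Kubin and Kubin proved that the discrete volume-preserving fractional mean curvature flow converges exponentially to a ball if $N=2$, or if $N\le7$ and $s$ is close to $1$. We prove this for all $N\ge2$ and all $s\in(0,1)$. We obtain every rate below that of the linearized scheme, so the rate does not degenerate as the time step tends to zero. We also prove uniform confinement and compactness of the scheme, and exponential convergence of flat flows for two classes of initial sets that need not be smooth or convex.

## 1. Introduction

Let $N\ge2$, $s\in(0,1)$, $B=B_1(0)$, $S=\partial B$ and $K(z)=|z|^{-N-s}$. Write
$$P_s(E)=\int_E\int_{E^c}K(x-y)\,dy\,dx,\qquad \mathrm{sd}_E=\mathrm{dist}(\cdot,E)-\mathrm{dist}(\cdot,E^c),$$
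and let $\mathrm{Per}$ be the classical perimeter. Sets are identified with their points of density one. For a time step $h>0$ put $\ell=h^{1/(1+s)}$ and
$$J(F)=P_s(F)+\ell^{-s}\big||F|-m\big|.$$
As in [DKK], a *discrete flow* is any sequence with
$$E_n\in\operatorname*{argmin}_F\Big\{J(F)+\frac1h\int_F\mathrm{sd}_{E_{n-1}}\Big\},\qquad n\ge1.$$
The scheme is invariant under scaling, so we take $m=|B|$. We always assume
$$E_0\subset B_R,\qquad |E_0|=m,\qquad P_s(E_0)\le M. \tag{H}$$
By a *flat flow* we mean a family $E(t)$ which, for a.e. $t>0$, is the $L^1$ limit of $E^h(t)=E_{\lfloor t/h\rfloor}$ along a fixed sequence of discrete flows with $h\to0$.

### Previous results

The main theorem of [DKK] states that, for small fixed $h$, every discrete flow converges exponentially in $C^k$ to a ball, **provided $N=2$, or $N\le7$ and $s$ is close to $1$**. The rate comes from constants that depend on $h$.

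The restriction is there because minimizers may be singular, while the nonlocal Alexandrov theorem of Cabré–Fall–Solà-Morales–Weth and Ciraolo–Figalli–Maggi–Novaga needs a regular boundary. This obstruction is also pointed out in [CN]. To my knowledge, [DKK] is still the best result for general initial sets.

In continuous time, convergence is known for regular nearly spherical data [CN] and for regular convex data [CSV, JL]. For the classical perimeter, the discrete flow is treated in [MPS], and flat flows in dimensions two and three in [JMPS, JMOS, AJJ].

### New results

Define
$$\gamma=s(N+s)\frac{P_s(B)}{\mathrm{Per}(B)},\qquad \mathrm{dev}(E,\xi)=\inf\{\varepsilon>0: B_{1-\varepsilon}(\xi)\subset E\subset B_{1+\varepsilon}(\xi)\}.$$
The number $\gamma$ is the first positive eigenvalue of the linearized curvature operator at the ball. Let $\alpha(E)$ be the minimum of $|E\triangle U|$ over balls $U$ with $|U|=|E|$.

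**Theorem 1.** *Let $N\ge2$ and $s\in(0,1)$ be arbitrary. There is $h_0=h_0(N,s,M)>0$ such that every discrete flow with $h\le h_0$ satisfying (H) has the following properties.*

**(a)** *$E_n\subset B_{4R}$ for all $n$.*

**(b)** *There are $\xi\in\mathbb R^N$ and $n_*$, with $n_*h\le C(N,s,M,R)\,h^{-(1-s)/s}$, such that for every $\vartheta\in(0,1)$*
$$\mathrm{dev}(E_n,\xi)\le C(N,s,M,\vartheta)\,(1+\gamma h)^{-\vartheta(n-n_*)}\qquad(n\ge n_*).$$

**(c)** *For large $n$ we have $|E_n|=m$ and $\partial E_n=\{\xi+(1+u_n(\theta))\theta:\theta\in S\}$. For every $k\in\mathbb N$ and $\vartheta\in(0,1)$,*
$$\|u_n\|_{C^k(S)}=O\big((1+\gamma h)^{-\vartheta n}\big)\qquad\text{as }n\to\infty.$$

**Theorem 2.** *Let $N\ge2$, $s\in(0,1)$, and assume (H).*

**(a)** *Every sequence of discrete flows with $h\to0$ has a subsequence converging to a flat flow. For a.e. $t$, every flat flow satisfies $|E(t)|=m$, $E(t)\subset B_{4R}$ and $P_s(E(t))\le P_s(E_0)$.*

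**(b)** *In Theorem 1(b), $n_*h$ is bounded independently of $h$ in each of these cases:*

1. *$P_s(E_0)\le P_s(B)+\delta_0$, where $\delta_0=\delta_0(N,s,M,R)>0$;*
2. *$E_0$ is Steiner symmetric about $N$ mutually orthogonal hyperplanes;*
3. *$\sup_{n\ge1}\mathrm{Per}(E_n)$ is bounded independently of $h$.*

*In these cases, every flat flow has a point $\xi$ such that for all $\vartheta\in(0,1)$*
$$\mathrm{dev}(E(t),\xi)\le C_\vartheta\, e^{-\vartheta\gamma t}\qquad\text{for a.e. }t. \tag{1.1}$$

**(c)** *An arbitrary flat flow satisfies (1.1) for some $\xi$ if and only if $\liminf_{T\to\infty}\frac1T\int_0^T\alpha(E(t))\,dt=0$.*

Theorem 1(a) proves the boundedness that is assumed in the appendix of [DKK]. In the April 2022 version, that appendix also asserts a Hölder estimate in time and deduces the existence of flat flows. Its last step uses $h^{s-1}\le|t_1-t_2|^{s-1}$ for $h\le|t_1-t_2|$, which goes the wrong way. We therefore prove Theorem 2(a) independently.

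We do not prove that $n_*h$ stays bounded as $h\to0$ for *every* initial set. Nor do we prove that flat flows are continuous in time, at $t=0$ or elsewhere.

### Method and credits

Confinement comes from Alexandrov reflection, used for related flows in [FK, KK, EK]. The Alexandrov theorem is replaced by a quantitative inequality for Brock's continuous Steiner symmetrization [Br]; its use on stationary states is inspired by [CHVY]. The Euler–Lagrange equation is used only at points touched by balls, through Cabré's calibration [Ca]. Our barriers exploit the nonlocal term in the spirit of [Si]. The feedback term in (6.3) is modelled on "nudging" in data assimilation [AOT].

Unless stated otherwise, $c$ and $C$ depend only on $N$ and $s$.

## 2. Estimates for one step

Put $d_n=-\mathrm{sd}_{E_n}$, which is $1$-Lipschitz, and $D_n=\int_{E_n\triangle E_{n-1}}|d_{n-1}|$. Comparison with $E_{n-1}$ gives
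$$J(E_n)+D_n/h\le J(E_{n-1})\le M. \tag{2.1}$$
Hence $P_s(E_n)\le M$ and $\big||E_n|-m\big|\le M\ell^s$. We assume throughout that $h\le1$ and $M\ell^s\le m/2$.

We use the following standard facts, valid for all $N$ and $s$ [DKK, Propositions 3.1 and 3.4, Corollary 3.3]. Minimizers exist and are bounded, and for $n\ge1$,
$$|d_{n-1}|\le C_0\ell\quad\text{on }E_n\triangle E_{n-1}, \tag{2.2}$$
$$\min\{|B_r(x)\cap E_n|,\ |B_r(x)\setminus E_n|\}\ge cr^N\qquad(x\in\partial E_n,\ r\le\ell). \tag{2.3}$$
In particular $E_n$ is open and $|\partial E_n|=0$. Since $d_{n-1}\le C_0\ell$ on $E_n^c$,
$$d_n(z)\ge d_{n-1}(z)-C_0\ell\quad\text{whenever the right side is positive.} \tag{2.4}$$
Moreover, for $0<t\le Q\ell$,
$$|\{|d_n|\le t\}|\le C(N,s,Q)\min\{Mt^s,\ t\,\mathrm{Per}(E_n)\}. \tag{2.5}$$
Indeed, if $|d_n(z)|\le t$, then $B_{2t}(z)$ contains volume comparable to $t^N$ of both $E_n$ and $E_n^c$. So the left side of (2.5) is at most $C(N,s,Q)\,t^{-N}\int_{B_{2t}}|E_n\triangle(E_n+w)|\,dw$, which gives both bounds.

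We will also use the integrable kernels $K_j(z)=(|z|^2+1/j)^{-(N+s)/2}$, which increase to $K$.

**Lemma 3 (reflection).** *We have $E_n\subset B_{4R}$ for all $n$. If $E_{n-1}$ is Steiner symmetric about a hyperplane, then $E_n$ is Steiner symmetric about a parallel hyperplane.*

*Proof.* Let $\mathbb H$ be an open half-space and $\sigma$ the reflection in $\partial\mathbb H$. Call $E$ *$\mathbb H$-polarized* if $\sigma(E\cap\mathbb H)\subset E$. In that case, for $x\in\mathbb H$,
$$\mathrm{dist}(\sigma x,E)\le\mathrm{dist}(x,E),\qquad \mathrm{dist}(\sigma x,E^c)\ge\mathrm{dist}(x,E^c).$$
Hence $\mathrm{sd}_E\circ\sigma\le\mathrm{sd}_E$ on $\mathbb H$.

Let $F=E_n$, $u=\mathrm{sd}_{E_{n-1}}$, $A=(F\setminus\sigma F)\cap\mathbb H$ and $A'=(\sigma F\setminus F)\cap\mathbb H$. The competitor $(F\setminus A)\cup\sigma A$ has the same volume as $F$. Compute the difference of perimeters with $K_j$ and apply Fatou's lemma. Minimality then gives
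$$2\int_A\int_{A'}\big[K(x-y)-K(x-\sigma y)\big]+\frac1h\int_A(u-u\circ\sigma)\le0. \tag{2.6}$$
The first integrand is strictly positive.

We claim that $E_n$ is polarized for every $\mathbb H=\{x\cdot e>\tau\}$ with $e\in S$ and $\tau>R$. This is trivial for $n=0$. If it holds for $n-1$, then
$$u(y)\le u(x)\quad\text{whenever}\quad |x|^2-|y|^2>2R|x-y|.$$
This condition on $(x,y)$ is open. Hence any $x\in\mathbb H$ with $u(x)=u(\sigma x)$ is a local minimum of $u$. But $|\partial E_{n-1}\cap\mathbb H|=0$, so $|\nabla u|=1$ a.e. in $\mathbb H$. Thus $u>u\circ\sigma$ a.e. in $\mathbb H$, and (2.6) gives $|A|=0$. The claim follows.

If $x\in E_n$ and $|y|<|x|-2R$, then $|x|^2-|y|^2>2R|x-y|$, so $y\in E_n$ by the claim. Since $|E_n|\le3m/2$ and $R\ge1$, this forces $|x|<4R$.

Now let $E_{n-1}$ be Steiner symmetric about $\{x\cdot e=\tau_0\}$. For every $\tau$ it is polarized for one of the two half-spaces bounded by $\{x\cdot e=\tau\}$. By (2.6), $|A||A'|=0$, so $F$ is also polarized for one of them. The barycenter $\beta$ of an $\mathbb H$-polarized set does not lie in $\mathbb H$. So $F$ is polarized for $\{x\cdot e>\tau\}$ when $\tau>\beta\cdot e$, and for $\{x\cdot e<\tau\}$ when $\tau<\beta\cdot e$. This is Steiner symmetry about $\{x\cdot e=\beta\cdot e\}$. ∎

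Put
$$H_F^\delta(x)=\int_{|y-x|>\delta}(\chi_{F^c}-\chi_F)(y)K(x-y)\,dy.$$
If $x$ lies on the boundary of a ball of radius $a$ disjoint from $F$, comparison with that ball gives
$$H_F^{\delta'}(x)\ge H_F^\delta(x)-C\delta^{1-s}/a\qquad(0<\delta'<\delta). \tag{2.7}$$
So $H_F(x)=\lim_{\delta\to0}H^\delta_F(x)$ exists in $(-\infty,\infty]$. The symmetric statement holds for interior balls. The curvature of $B_r$ is $H_0r^{-s}$, where $H_0=(N-s)P_s(B)/\mathrm{Per}(B)$.

**Lemma 4 (Euler–Lagrange inequalities).** *For $n\ge1$ there is $\lambda_n\in[-\ell^{-s},\ell^{-s}]$, equal to $\ell^{-s}\,\mathrm{sgn}(m-|E_n|)$ if $|E_n|\ne m$, such that:*

- *$H_{E_n}+\mathrm{sd}_{E_{n-1}}/h\le\lambda_n$ at boundary points with an exterior tangent ball;*
- *$H_{E_n}+\mathrm{sd}_{E_{n-1}}/h\ge\lambda_n$ at boundary points with an interior tangent ball.*

*Proof.* Let $F=E_n$ and $f=H_F+\mathrm{sd}_{E_{n-1}}/h$. Let $x$ have an exterior ball $B_a(z)$. Shrinking it, assume $\overline{B_a(z)}\cap\overline F=\{x\}$. As $t\downarrow0$, the sets $A_t=F\cap B_{a+t}(z)$ shrink to $x$. Their volumes are positive and continuous in $t$.

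For $y\in A_t$ put $F_y=F\setminus B_{|y-z|}(z)$. The contributions of pairs of points of $A_t$ cancel by antisymmetry, so
$$P_s(F)-P_s(F\setminus A_t)=\lim_{\delta'\to0}\int_{A_t}H^{\delta'}_{F_y}(y)\,dy.$$
For fixed $\delta$, $H^\delta_{F_y}(y)\to H_F^\delta(x)$ uniformly for $y\in A_t$ as $t\to0$. By (2.7), for every $b<H_F(x)$ and all small $t$,
$$P_s(F\setminus A_t)\le P_s(F)-b|A_t|.$$
Symmetrically, if $x'$ has an interior ball and $b'>H_F(x')$, there are sets $A'_t\subset F^c$ shrinking to $x'$ with $P_s(F\cup A_t')\le P_s(F)+b'|A_t'|$.

If $x\ne x'$, make both changes with the same volume $v$. Their interaction is $O(v^2)$, so minimality gives $f(x)\le f(x')$. This is trivial if $x=x'$.

The first change alone gives $f(x)\le\ell^{-s}$, and $f(x)\le-\ell^{-s}$ if $|F|>m$. The second alone gives $f(x')\ge-\ell^{-s}$, and $f(x')\ge\ell^{-s}$ if $|F|<m$. So a suitable $\lambda_n$ exists between $\sup_xf(x)$ and $\inf_{x'}f(x')$. ∎

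We record two consequences. Suppose $a=d_n(z)>0$ and $y\in\partial E_n$ is nearest to $z$. Since $d_{n-1}(z)\le a+d_{n-1}(y)$,
$$d_n(z)-d_{n-1}(z)\ge h\Big(\lambda_n-H_0a^{-s}-2\int_{E_n\setminus B_a(z)}\!\!\big(-K(y-w)\big)\,dw\Big). $$
That is,
$$d_n(z)-d_{n-1}(z)\ge h\Big(\lambda_n-H_0a^{-s}+2\int_{E_n\setminus B_a(z)}K(y-w)\,dw\Big). \tag{I}$$
Let $b=b_n(z)=\max_{\overline{E_n}}|\cdot-z|$ be attained at $x$. Since $\mathrm{sd}_{E_{n-1}}(x)\ge b_n(z)-b_{n-1}(z)$,
$$b_n(z)-b_{n-1}(z)\le h\Big(\lambda_n-H_0b^{-s}-2\int_{B_b(z)\setminus E_n}K(x-w)\,dw\Big). \tag{O}$$

The integrals in (I) and (O) are estimated by the following fact.

**(N)** *For each $Q$ there is $\eta_Q>0$ with this property. Let $y$ lie on the boundary of a ball $U$ of radius at least $r$, and let $Z$ be $B_r(y)\cap U$ or $B_r(y)\setminus U$. If $|Y\cap Z|\le\eta_Qr^N$, then $\int_{Z\setminus Y}K(y-w)\,dw\ge Qr^{-s}$.*

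Indeed, $Z$ contains a cone with vertex $y$, fixed opening and length $r$, and $K$ is not integrable on such a cone. Scale to $r=1$ and truncate $K$ at a large level.

**Lemma 5 (the multiplier).** *With $\lambda^-=\max\{-\lambda,0\}$, we have $h\sum_{n\ge1}(\lambda_n^-)^2\le CM$.*

*Proof.* Let $F=E_n$. By the Loomis–Whitney inequality, we may assume that the projection of $F$ along $e_N$ has measure at least $c$. For $r>0$, let $U\subset\mathbb R^{N-1}$ be the projection of $F^r=\{\mathrm{dist}(\cdot,F)<r\}$. For $x'\in U$ put
$$a(x')=\sup\{t:(x',t)\in F^r\},\qquad x=(x',a(x')).$$
Let $G=\{(w',t):w'\in U,\ t<a(w')\}$, which contains $F^r$.

Let $y\in\overline F$ be nearest to $x$. Then $B_r(x)$ is an exterior ball at $y$, and $F+x-y\subset G$. By (2.7) and Lemma 4,
$$H^\delta_G(x)\le H_F^\delta(y)\le\lambda_n+\frac{d_{n-1}(x)+r}{h}+\frac{C\delta^{1-s}}r.$$

On the other hand, $\int_UH_G^\delta(x)\,dx'\ge0$. Indeed, vertical lines over $w'\notin U$ contribute positively. The line over $w'\in U$ contributes
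$$2\int_0^{a(x')-a(w')}(K\chi_{B_\delta^c})(x'-w',t)\,dt,$$
which is bounded and antisymmetric in $(x',w')$. Letting $\delta\to0$, we obtain
$$h\lambda_n^-\le r+\frac1{|U|}\int_Ud_{n-1}^+(x)\,dx'.$$

For $0<t<d_{n-1}(x)$, the point $x+te_N$ lies in $E_{n-1}\setminus F$, and $d_{n-1}\ge d_{n-1}(x)-t$ there. Hence $\int_Ud_{n-1}^+(x)^2\,dx'\le2D_n$. By Cauchy–Schwarz and $r\to0$, $(h\lambda_n^-)^2\le CD_n$. Finally, $\sum D_n\le hM$ by (2.1). ∎

## 3. A quantitative rigidity inequality without regularity

**Proposition 6.** *Let $E$ be open, with $\operatorname{diam}E\le D$, $m/2\le|E|\le2m$ and $P_s(E)<\infty$. For every $t\in(0,1]$ there is a set $G$ such that $|G|=|E|$, $G\triangle E\subset\{|\mathrm{sd}_E|\le t\}$ up to a null set, and*
$$P_s(G)\le P_s(E)-c(N,s,D)\,t\,\alpha(E)^2.$$

*Proof.* Put the barycenter of $E$ at $0$, so that $E\subset B_D$.

*Step 1: choice of direction.* For $e\in S$, let $E_{x'}$ denote the sections of $E$ parallel to $e$, and set
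$$W_e(E)=\int_E(x\cdot e)^2dx-\frac1{12}\int_{e^\perp}|E_{x'}|^3\,dx'.$$
Every $A\subset\mathbb R$ satisfies $\int_A\int_A|a-b|\ge|A|^3/3$, with equality for intervals. Averaging over $e$ and using polar coordinates,
$$\frac1{|S|}\int_SW_e(E)\,de\ge\frac1N\int_E|x|^2-\frac1{2|S|}\int_E\int_E|x-y|^{2-N}.$$
For the ball $B_r$ with $|B_r|=|E|$, both sides vanish. By Riesz's rearrangement inequality, this ball maximizes the last double integral; for $N=2$ the integral is constant. So for some $e$,
$$W_e(E)\ge\frac1N\Big(\int_E|x|^2-\int_{B_r}|x|^2\Big)=\frac1N\int_{E\triangle B_r}\big||x|^2-r^2\big|\ge c\,\alpha(E)^2. \tag{3.1}$$
Take $e=e_N$ and write $W=W_e$.

*Step 2: symmetrization of a finite union of cubes.* Let $A\subset B_D$ be a finite union of dyadic cubes. Each vertical section is a finite union of intervals $I$, with midpoints $c_I$. Translate the intervals according to $\dot c_I=-c_I$, merging them when they meet. Call the resulting set $A^\tau$ at time $\tau$.

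The sections keep their measure, and $A^\tau\subset B_D$. Endpoints have speed at most $D$, so $A^\tau\triangle A$ lies within distance $D\tau$ of $\partial A$.

On each line, $\int x_N^2=\sum_I(|I|c_I^2+|I|^3/12)$. Its derivative in $\tau$ is $-2\sum|I|c_I^2$, and $\sum|I|^3\le(\sum|I|)^3$. Hence $W(A^\tau)\le e^{-2\tau}W(A)$, that is,
$$\int_A|x|^2-\int_{A^\tau}|x|^2\ge(1-e^{-2\tau})W(A). \tag{3.2}$$

Let $k$ be a bounded radial kernel, nonincreasing for $|z|\le2D$. For intervals $I,I'$ on two vertical lines, $\int_I\int_{I'}k(x-y)$ is a nonincreasing function of $|c_I-c_{I'}|$. This holds because convolutions of symmetric decreasing functions are symmetric decreasing. Between mergers $|c_I-c_{I'}|$ does not increase, and a merger does not change the set. So $\int_{A^\tau}\int_{A^\tau}k(x-y)$ is nondecreasing in $\tau$.

This applies to $k=K_j+b|z|^2$ with $b=(4D^2+1)^{-(N+s+2)/2}$. Writing $\mathcal I(A)=\int_A\int_A|x-y|^2$, we get
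$$\int_{A^\tau}\int_{(A^\tau)^c}K_j\le\int_A\int_{A^c}K_j-b\big(\mathcal I(A)-\mathcal I(A^\tau)\big). \tag{3.3}$$

*Step 3: passage to the limit.* Fix $\tau=t/D$. Let $A$ be the union of the closed dyadic cubes of side $2^{-i}$ contained in $E$, and let $i\to\infty$. Along a subsequence, $\chi_{A^\tau}$ converges weakly-* to some $f$ with $0\le f\le1$. We have $\int f=|E|$, and $f=\chi_E$ a.e. on $\{|\mathrm{sd}_E|>t\}$.

Note that $\mathcal I(A)=2|A|\int_A|x|^2-2|\int_Ax|^2$ and $\int_Ex=0$. Pass to the limit in (3.2) and (3.3), and then let $j\to\infty$. This gives
$$\iint f(x)(1-f(y))K(x-y)\le P_s(E)-2b|E|(1-e^{-2\tau})W(E).$$
The continuous function $w\mapsto\int f(x)(1-f(x+w))\,dx$ is therefore integrable against $K$, so it vanishes at $w=0$. Thus $f=\chi_G$ for some set $G$, and (3.1) completes the proof. ∎

**Corollary 7.** *With $\alpha_n=\alpha(E_n)$ and $C=C(N,s,M,R)$,*
$$h\sum_{n\ge1}\alpha_n^{2+2/s}\le Ch^{-(1-s)/s},\qquad h\sum_{n\ge1}\frac{\alpha_n^4}{\mathrm{Per}(E_n)}\le C.$$

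*Proof.* In this proof, constants may depend on $M$ and $R$. Apply Proposition 6 to $E_n$ with $D=8R$, and use $G$ as a competitor for $E_{n+1}$. By (2.5), for $t\le\ell$,
$$J(E_{n+1})\le J(E_n)-ct\alpha_n^2+\frac{Ct}h\min\{t^s,\ t\,\mathrm{Per}(E_n)\}.$$
Choose $t=(c'h\alpha_n^2)^{1/s}$ for the first estimate and $t=c'h\alpha_n^2/\mathrm{Per}(E_n)$ for the second. For small $c'$, both choices satisfy $t\le h\le\ell$ and give $J(E_n)-J(E_{n+1})\ge ct\alpha_n^2/2$. Sum over $n$. ∎

## 4. Short-time persistence, uniformly in $h$

For $L\ge1$, call $n\ge1$ *$L$-good* if $\sum_{i=1}^j(\lambda_{n+i}^-)^2\le L^2j$ for all $j\ge1$. The other indices can be covered, from left to right, by disjoint blocks $[n,n+j)$ for which this inequality fails. So Lemma 5 gives
$$h\,\#\{n\ge1:\ n\text{ is not $L$-good}\}\le CM/L^2. \tag{4.1}$$
Fix an integer $j_*\ge\max\{1,(8C_0)^{1+s}\}$, and put
$$\rho_j=((j+j_*)h)^{1/(1+s)},\qquad \tau_L=(2L)^{-(1+s)/s}.$$

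**Lemma 8.** *If $n$ is $L$-good and $0\le jh\le\tau_L$, then*
$$|\{z\in E_n:\ d_{n+j}(z)\le\rho_j/2\}|\le CM\rho_j^s,\qquad |E_n\triangle E_{n+j}|\le CM\rho_j^s.$$

*Proof.* Set $r_j=\rho_j-h\sum_{i=1}^j\lambda^-_{n+i}$. The subtracted term is at most $Ljh$, so $\rho_j/2\le r_j\le\rho_j$. We also have
$$\rho_j\le2\rho_{j-1},\qquad \rho_j-\rho_{j-1}\le2h\rho_j^{-s},\qquad C_0\ell\le\rho_j/8.$$
Define $\Phi_j=\min\{1,(d_{n+j}/r_j-1)^+\}$.

Suppose $\Phi_j(z)<\Phi_{j-1}(z)$. Put $\beta=1+\Phi_{j-1}(z)\in(1,2]$ and $a=d_{n+j}(z)$. Then $d_{n+j-1}(z)\ge\beta r_{j-1}$ and $a<\beta r_j$. By (2.4), $\rho_j/8\le a\le2\rho_j$. Since
$$\beta r_{j-1}\ge\beta r_j-4h\rho_j^{-s}+h\lambda^-_{n+j},$$
inequality (I) yields
$$0<\beta r_j-a\le h\Big(4\rho_j^{-s}+H_0a^{-s}-2\int_{E_{n+j}\setminus B_a(z)}K(y-w)\,dw\Big).$$

This has two consequences. First,
$$\Phi_{j-1}(z)-\Phi_j(z)\le\beta-a/r_j\le Ch\rho_j^{-1-s}.$$
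Second, the integral is at most $Ca^{-s}$. By (N), $|B_a(y)\setminus E_{n+j}|\ge ca^N$, and hence
$$\int_{E_{n+j}^c}K(z-w)\,dw\ge c\rho_j^{-s}.$$
The left side integrates over $z\in E_{n+j}$ to at most $M$. So the set of such $z$ has measure at most $CM\rho_j^s$. Therefore
$$\int(\Phi_{j-1}-\Phi_j)^+\le CMh/\rho_j.$$

By (2.5), $\int_{E_n}(1-\Phi_0)\le CM\rho_0^s$. Also $\sum_{i\le j}h/\rho_i\le C\rho_j^s$. Thus $\int_{E_n}(1-\Phi_j)\le CM\rho_j^s$, which proves the first estimate.

In particular $|E_n\setminus E_{n+j}|\le CM\rho_j^s$. The volumes of the two sets differ by at most $2M\ell^s$, so the second estimate follows. ∎

## 5. From small asymmetry to a thin annulus

Let $\bar r_n$ be defined by $|B_{\bar r_n}|=|E_n|$.

**Proposition 9.** *For $\varepsilon\in(0,1/2)$ there are $\delta,T_0>0$, depending only on $N,s,M,R,\varepsilon$, with the following property. Suppose that $|\bar r_n-1|\le\varepsilon/8$ for all $n$, and that for some $T\ge T_0$*
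$$h\,\#\{1\le n\le T/h:\ \alpha_n>\delta\}\le T/10. \tag{5.1}$$
*Then $\mathrm{dev}(E_n,z)\le\varepsilon$ for some $z$ and some $1\le n\le T/h$.*

*Proof.* Put $\eta=\varepsilon/8$. Call $n$ *round* if $\alpha_n\le\delta$, and let $U_n$ be an optimal ball for $E_n$, with center $\xi_n$. Choose constants in the following order.

1. Choose $\kappa<|B_\eta|/3$ so that two balls with radii in $[1-\eta,1+\eta]$ and symmetric difference at most $4\kappa$ have centers within distance $\eta$.
2. Choose $\tau\le\tau_1/2$ so small that the bounds of Lemma 8 are at most $\kappa$ when $(j+j_*)h\le3\tau$. Require also $2\tau\le\rho/8$, where $\rho=\frac12\tau^{1/(1+s)}$.
3. Choose $\tau'\le\tau/2$ with $H_0(\rho/4)^{-s}\tau'\le\rho/8$.
4. Choose $h_1$ so that $h\le h_1$ implies $j_*h\le\tau'/2$ and $C_0\ell\le\rho/4$.

The number $\delta\le\kappa$ is chosen last.

*Case $h>h_1$.* By (5.1) there is a round $n\le T/h$. If $\delta$ is small in terms of $\eta$ and $h_1$, then (2.3) forces $\partial E_n$ to lie within distance $\eta$ of $\partial U_n$. Hence $\mathrm{dev}(E_n,\xi_n)\le2\eta$.

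*Case $h\le h_1$.* Let $j_0=\lceil\tau/h\rceil$ and $j_1=\lfloor\tau'/h\rfloor$. Then $(j_0+j_1)h\le2\tau$ and $j_1h\ge\tau'/2$. Consider the windows
$$I_p=\{p+j_0+1,\dots,p+j_0+j_1\},\qquad1\le p\le T/(2h).$$
By (5.1), at most $T/(5h)$ windows are more than half non-round. By (4.1), if $T_0$ is large, there is a $1$-good $p$ such that at least half of $I_p$ is round.

By Lemma 8, $|E_p\triangle U_n|\le2\kappa$ for every round $n\in I_p$. So their centers lie within $\eta$ of each other. Since $3\kappa<|B_\eta|$, Lemma 8 also gives a point $z$, within $\eta$ of one of these centers, with $d_{p+j_0}(z)>\rho$. Then
$$B_{1-3\eta}(z)\subset U_n\subset B_{1+3\eta}(z)\qquad\text{for round }n\in I_p. \tag{5.2}$$

Write $a_n=d_n(z)$ and $b_n=b_n(z)$. We have $a_n\ge\rho/2$ on $I_p$, by induction. Indeed, (2.4) first gives $a_n\ge\rho/4$. Summing (I) then gives
$$a_n\ge\rho-2\tau-H_0(\rho/4)^{-s}\tau'\ge3\rho/4.$$

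Subtracting (I) from (O) eliminates the multiplier:
$$(b_n-a_n)-(b_{n-1}-a_{n-1})\le h\big(H_0(\rho/2)^{-s}-2X_n\big).$$
Here $X_n\ge0$ is the sum of the integrals in (I) and (O).

Suppose that $\mathrm{dev}(E_n,z)>\varepsilon$ for every round $n\in I_p$. For such $n$, either $a_n<1-4\eta$ or $b_n>1+4\eta$. Let $r=\min\{\eta,\rho/2\}$, and let $y,x$ be the contact points in (I) and (O). By (5.2), either $|B_r(y)\setminus E_n|\le\delta$ or $|B_r(x)\cap E_n|\le\delta$. By (N), $X_n\ge Q(\delta)$, where $Q(\delta)\to\infty$ as $\delta\to0$.

Summing over $I_p$ and using $0\le b_n-a_n\le8R$, we get
$$0\le8R+\tau'H_0(\rho/2)^{-s}-\tau'Q(\delta)/2.$$
This is false for small $\delta$. ∎

## 6. Exponential decay in a thin annulus

For $\psi:S\to\mathbb R$ let $G(\psi)=\{r\theta:\theta\in S,\ 0\le r<1+\psi(\theta)\}$, and define
$$\mathcal L\psi(\theta)=2\,\mathrm{p.v.}\!\int_S(\psi(\theta)-\psi(\theta'))K(\theta-\theta')\,d\theta'-sH_0\psi(\theta).$$
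By [FFMMM, Section 2 and Proposition 2.3], the integral operator is diagonal in spherical harmonics, with increasing eigenvalues $0,\ sH_0,\ \frac{2N}{N-s}sH_0,\dots$ in degrees $0,1,2,\dots$. So $\mathcal L$ has eigenvalue $-sH_0$ in degree $0$, eigenvalue $0$ in degree $1$, and eigenvalues at least $\gamma$ in all higher degrees.

**Lemma 10.** *If $\varepsilon=\|\psi\|_{C^2}$ is small, then at $x=(1+\psi(\theta))\theta$,*
$$H_{G(\psi)}(x)=H_0+\mathcal L\psi(\theta)+O(\varepsilon^2).$$

*Proof.* Put $r=|x|$, $D=\psi(\theta)-\psi(\theta')$ and $t=|\theta-\theta'|$. Comparing with $B_r$ in polar coordinates,
$$H_{G(\psi)}(x)=H_0r^{-s}+2\,\mathrm{p.v.}\!\int_S\frac{D\,\Xi}{t^{N+s}}\,d\theta',\qquad \Xi=\int_0^1\frac{(r-\sigma D)^{N-1}\,d\sigma}{\big(\sigma^2D^2/t^2+r(r-\sigma D)\big)^{(N+s)/2}}.$$
Here we replaced the excised ball of radius $\delta$ by the cone $t<\delta$. This costs $O(\delta^{1-s})$: at distances of order $\delta$ from $x$, up to sets of volume $O(\delta^{N+1})$, the integrand is odd about $x$ and both excised regions are even.

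Let $\tilde D,\tilde\Xi$ be the values at the reflection of $\theta'$ in the axis $\mathbb R\theta$. Then
$$|D|\le C\varepsilon t,\quad|D+\tilde D|\le C\varepsilon t^2,\quad|\Xi-1|\le C\varepsilon,\quad|\Xi-\tilde\Xi|\le C\varepsilon t.$$
Hence $|D(\Xi-1)+\tilde D(\tilde\Xi-1)|\le C\varepsilon^2t^2$, which is integrable against $t^{-N-s}$ on $S$. Expanding $r^{-s}$ finishes the proof. ∎

Put $q=(1+\gamma h)^{-1}$. In the next lemma $\partial E_n$ need not be a graph.

**Lemma 11.** *There are $h_2,C_1>0$, depending only on $N,s$, with the following property. For each $T\ge1$ there are $\varepsilon_T,C_T>0$, depending only on $N,s,M,T$, such that if $h\le h_2$, $p\ge1$ and $\mathrm{dev}(E_p,\xi)\le\varepsilon\le\varepsilon_T$, then for $0\le n\le T/h$ there is $\xi_n$ with*
$$|\xi_n-\xi|\le C_T\varepsilon,\qquad\mathrm{dev}(E_{p+n},\xi_n)\le C_1q^n\varepsilon+C_T\varepsilon^2.$$

*Proof.* Translate and relabel so that $\xi=0$ and $p=0$. We take $h_2$ small; in particular $C_0\ell\le1/4$, $\ell^{-s}\ge2H_0+2$ and $\gamma h\le1$. The constant $C_T$ may grow from line to line.

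*Step 1: spherical barriers.* Let $a_n=d_n(0)$ and $b_n=b_n(0)$. As long as $a_{n-1}\ge3/4$, (2.4) gives $a_n\ge1/2$. Then (I) and (O) give
$$b_n-b_{n-1}+hH_0b_n^{-s}\le h\lambda_n\le a_n-a_{n-1}+hH_0a_n^{-s}. \tag{6.1}$$
Hence $(1-Ch)(b_n-a_n)\le b_{n-1}-a_{n-1}$, and so $b_n-a_n\le w:=2e^{2CT}\varepsilon$.

If $a_n\le1$, then $b_n\le1+w$. If $a_n>1$, then $|E_n|>m$, so $\lambda_n<0$ and $b_n\le b_{n-1}$. Similarly, if $b_n\ge1$, then $a_n\ge1-w$. If $b_n<1$, then $\lambda_n=\ell^{-s}\ge2H_0$ and $a_n\ge a_{n-1}$.

By induction, for small $\varepsilon_T$ and all $n\le T/h$, we have $1-w\le a_n\le b_n\le1+w$.

Put $\mu_n=\lambda_n-H_0$. We have
$$\Big|h\sum_{i\le n}\mu_i\Big|\le C_T\varepsilon,\qquad h\sum_{i\le n}|\mu_i|\le C_T. \tag{6.2}$$
The first bound follows by summing (6.1). The second follows from the first, from $|\mu_i|\le\mu_i+2H_0+2\lambda_i^-$, and from Lemma 5.

*Step 2: a finite-dimensional barrier.* Choose a polynomial $k$ with
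$$0\le k(\theta\cdot\theta')\le K(\theta-\theta'),\qquad\int_Sk(\theta\cdot\theta')\,d\theta'=sH_0+2\gamma.$$
It exists because $K(\theta-\cdot)$ is not integrable on $S$: approximate $\frac12\min\{K,j\}$ uniformly for large $j$, and multiply by a constant at most $1$.

The operator $\mathcal Kf(\theta)=\int_Sk(\theta\cdot\theta')f(\theta')\,d\theta'$ maps $L^\infty(S)$ boundedly into the space $X$ spanned by spherical harmonics of degree at most $\max\{2,\deg k\}$. This space is finite-dimensional and invariant under $\mathcal L$.

Let $v_n(\theta)=\mathcal H^1(\{r>0:r\theta\in E_n\})-1$, so that $|v_n|\le w$. Define $\phi_n\in X$ by $\phi_0=0$ and
$$\phi_n-\phi_{n-1}+h\mathcal L\phi_n=h\mu_n+h\mathcal K(v_n-\phi_n). \tag{6.3}$$
For small $h_2$ this is uniquely solvable. Sum (6.3), and use (6.2) and the discrete Gronwall inequality in $X$. This gives $\|\phi_n\|_{C^2}\le C_T\varepsilon$.

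*Step 3: the set follows the barrier.* Let $e_n$ be the least real number with $E_n\subset G(\phi_n+e_n)$. Then $e_0\le\varepsilon$ and $|e_n|\le C_T\varepsilon$. For $n\ge1$, put $\psi=\phi_n+e_n$ and take a contact point $x=(1+\psi(\theta))\theta\in\partial E_n$.

Since $k$ is bounded and $k\le K$, for small $\varepsilon_T$ we have
$$2K(x-r\theta')\,r^{N-1}\ge k(\theta\cdot\theta')\qquad\text{whenever }|r-1|\le C_T\varepsilon.$$
With Lemma 10 this gives
$$H_{E_n}(x)=H_{G(\psi)}(x)+2\int_{G(\psi)\setminus E_n}K(x-y)\,dy\ge H_*,$$
where
$$H_*=H_0+\mathcal L\psi(\theta)+\mathcal K(\psi-v_n)(\theta)-C_T\varepsilon^2.$$
Because $(\mathcal L+\mathcal K)1=2\gamma$, equation (6.3) gives
$$h(\lambda_n-H_*)=\phi_n(\theta)-\phi_{n-1}(\theta)-2\gamma he_n+C_Th\varepsilon^2. \tag{6.4}$$

Let $G'=G(\phi_{n-1}+e_{n-1})$, which contains $E_{n-1}$. By Lemma 4,
$$\mathrm{sd}_{G'}(x)\le\mathrm{sd}_{E_{n-1}}(x)\le h(\lambda_n-H_*).$$
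The signed radial distance $|y|-1-\phi_{n-1}(y/|y|)-e_{n-1}$ to $\partial G'$ has gradient of norm at most $1+C_T\varepsilon^2$ near $S$. Its value at $x$ is therefore $\beta\,\mathrm{sd}_{G'}(x)$ for some $\beta\in[1,1+C_T\varepsilon^2]$. Hence
$$\psi(\theta)-\phi_{n-1}(\theta)-e_{n-1}\le h(\lambda_n-H_*)+C_T\varepsilon^2h(1+|\mu_n|).$$
Combining this with (6.4),
$$(1+2\gamma h)e_n\le e_{n-1}+C_T\varepsilon^2h(1+|\mu_n|).$$

The same argument at an interior contact point, with all inequalities reversed, gives this recursion for the least $e_n'$ with $G(\phi_n-e_n')\subset E_n$. By (6.2),
$$G(\phi_n-\omega_n)\subset E_n\subset G(\phi_n+\omega_n),\qquad\omega_n=\varepsilon(1+2\gamma h)^{-n}+C_T\varepsilon^2. \tag{6.5}$$
In particular $|v_n-\phi_n|\le\omega_n$.

*Step 4: the barrier becomes round.* Decompose $\phi_n=c_n+\xi_n\cdot\theta+\phi_n^\perp$ into degrees $0$, $1$ and at least $2$. Then $|\xi_n|\le C_T\varepsilon$. By (6.3),
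$$\|\phi_n^\perp\|_{L^2}\le q\big(\|\phi_{n-1}^\perp\|_{L^2}+Ch\omega_n\big).$$
Since $h\sum_{i\ge1}\big(\frac{1+\gamma h}{1+2\gamma h}\big)^i\le2/\gamma$, we get $\|\phi_n^\perp\|_\infty\le C\varepsilon q^n+C_T\varepsilon^2$.

For $r$ near $1$, the radial function of $B_r(\xi_n)$ is $r+\xi_n\cdot\theta+O(|\xi_n|^2)$. So (6.5) yields
$$B_{1+c_n-\Omega_n}(\xi_n)\subset E_n\subset B_{1+c_n+\Omega_n}(\xi_n),\qquad\Omega_n=C\varepsilon q^n+C_T\varepsilon^2.$$

It remains to show that $|c_n|\le\Omega_n$. Suppose $c_n>\Omega_n$. Then $|E_n|>m$, so $\mu_n\le-2$. Taking the mean of (6.3) gives $c_n-c_{n-1}\le-h$ for small $\varepsilon_T$. Also $\Omega_{n-1}-\Omega_n\le C\gamma\varepsilon h\le h$. Thus $c_{n-1}>\Omega_{n-1}$. Repeating this contradicts $c_0=0$. If $c_n<-\Omega_n$, then $\mu_n=\ell^{-s}-H_0\ge2$, and the argument is symmetric. ∎

**Proposition 12.** *There is $\varepsilon_*=\varepsilon_*(N,s,M)\in(0,1/2)$ such that if $h\le h_2$, $p\ge1$ and $\mathrm{dev}(E_p,z)\le\varepsilon_*$, then for some $\xi$ and all $\vartheta\in(0,1)$,*
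$$\mathrm{dev}(E_{p+n},\xi)\le C(N,s,M,\vartheta)\,q^{\vartheta n}\qquad(n\ge0).$$

*Proof.* For $T\ge2$ and $\nu=\lfloor T/h\rfloor$ we have $e^{-\gamma T}\le q^\nu\le e^{-\gamma T/4}$. Given $\vartheta$, choose $T$ with $2C_1\le e^{(1-\vartheta)\gamma T/4}$. Then choose $\varepsilon(\vartheta)\le\min\{\varepsilon_T,1/4\}$ with $C_T\varepsilon(\vartheta)\le C_1e^{-\gamma T}$.

Start from deviation at most $\varepsilon(\vartheta)$. By Lemma 11, each block of $\nu$ steps multiplies the bound on the deviation by $2C_1q^\nu\le q^{\vartheta\nu}$. Within a block, the deviation and the displacement of the center are at most a constant times the bound at its start. So the centers converge geometrically to some $\xi$, and the estimate holds for this $\vartheta$.

Set $\varepsilon_*=\varepsilon(1/2)$. For any other $\vartheta$, the estimate with exponent $1/2$ brings the deviation below $\varepsilon(\vartheta)$ in a time bounded in terms of $N,s,M,\vartheta$. Apply the previous argument from that time on. ∎

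## 7. Proofs of the theorems

Choose $h_0\le\min\{1,h_2\}$ so that $h\le h_0$ implies
$$M\ell^s\le m/2,\qquad \ell^{-s}\ge P_s(B)/m,\qquad|\bar r_n-1|\le\varepsilon_*/8\ \text{ for all }n.$$
By (2.1), $h_0$ can be taken to depend only on $N,s,M$. Let $\delta,T_0$ be given by Proposition 9 with $\varepsilon=\varepsilon_*$. Propositions 9 and 12 show:

$(\ast)$ *If (5.1) holds for some $T\ge T_0$, then the estimate of Theorem 1(b) holds with $n_*h\le T$.*

### Proof of Theorem 1

Part (a) is Lemma 3. By Corollary 7,
$$h\,\#\{n\ge1:\alpha_n>\delta\}\le C(N,s,M,R)\,h^{-(1-s)/s},$$
so $(\ast)$ gives (b).

For (c), fix $h$. We use two published regularity results.

**[FFMMM, Corollary 3.6].** *Suppose bounded sets $F_n$ satisfy $P_s(F_n)\le P_s(G)+\Lambda|F_n\triangle G|$ for all bounded $G$, with $\Lambda$ fixed, and $F_n\to B$ in $L^1$. Then $F_n=G(u_n)$ for large $n$, with $\|u_n\|_{C^1}\to0$.*

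**[Fa, Theorem 1.5].** *Fix $\beta\in(0,\min\{s,1-s\})$. Suppose a subgraph is Lipschitz over a ball and has fractional mean curvature $f$ there in the weak sense. If $f$ is Lipschitz, the graph is $C^{2,\beta}$ over the concentric half ball. If $f\in C^{j,\beta}$ with $j\ge1$, it is $C^{j+1,\beta}$ there. The bounds depend on the graph and on $f$ only through the Lipschitz norm of the graph and the stated norm of $f$.*

Intersection with a convex set does not increase $P_s$, so competitors for $E_n$ may be intersected with $B_{4R}$. Thus the hypothesis of the first result holds with $\Lambda=8R/h+\ell^{-s}$. By (b), $E_n-\xi=G(u_n)$ for large $n$, and $u_n\to0$ in $C^1$.

By the Lagrange multiplier rule, $H_{E_n}+\mathrm{sd}_{E_{n-1}}/h$ is constant in the weak sense. In cylinders of a fixed size, $E_n$ coincides with a uniformly Lipschitz subgraph. In smaller cylinders, the two curvatures differ by the restriction of a smooth function whose derivatives are bounded independently of $n$.

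The second result shows that $\partial E_n$ is $C^{2,\beta}$. Lemma 4 then identifies the constant as $\lambda_n$, and $|\lambda_n|\le\ell^{-s}$. Hence $u_n$ is bounded in $C^{2,\beta}$ for large $n$.

Suppose $u_n$ is eventually bounded in $C^{j,\beta}$ for some $j\ge2$. Then $\mathrm{sd}_{E_{n-1}}$ is bounded in $C^{j,\beta}$ on a tubular neighborhood of fixed width, which contains $\partial E_n$ for large $n$. The second result makes $u_n$ eventually bounded in $C^{j+1,\beta}$. By induction, $u_n$ is eventually bounded in every $C^j$.

Now use the interpolation inequality
$$\|u_n\|_{C^k}\le C_{j,k}\|u_n\|_\infty^{1-k/j}\|u_n\|_{C^j}^{k/j}.$$
Taking $j$ large and applying (b) with an exponent larger than $\vartheta$ gives the rate in (c).

Finally, the Euler–Lagrange equation gives $\lambda_n\to H_0<\ell^{-s}$. By Lemma 4, $|E_n|=m$ for large $n$. ∎

### Proof of Theorem 2

**(a)** Fix $T$ and $L$. For $h,\tau\le\tau_L/2$, Lemma 8 and (4.1) give
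$$\int_0^T|E^h(t+\tau)\triangle E^h(t)|\,dt\le C\Big(h+\frac M{L^2}\Big)+CMT(\tau+h)^{s/(1+s)}.$$
In space we have the standard bound $|E_n\triangle(E_n+w)|\le CM|w|^s$, and all sets lie in $B_{4R}$.

Since $L$ is arbitrary, the Kolmogorov–Riesz theorem shows that the functions $\chi_{E^h(t)}(x)$ are precompact in $L^1((0,T)\times\mathbb R^N)$ along any sequence $h\to0$. A diagonal subsequence converges in $L^1(\mathbb R^N)$ for a.e. $t$. The properties of the limit follow from (2.1), Lemma 3 and lower semicontinuity.

**(b)** In case 1, the condition $\ell^{-s}\ge P_s(B)/m$ gives $J(B_r)\ge P_s(B)$ for all $r$. Hence
$$P_s(E_n)-P_s(B_{\bar r_n})=J(E_n)-J(B_{\bar r_n})\le\delta_0.$$
Proposition 6 with $t=1$ and the fractional isoperimetric inequality give $\alpha_n^2\le C(N,s,R)\,\delta_0$. For small $\delta_0$, (5.1) therefore holds with $T=T_0$.

In case 3, the second estimate of Corollary 7 bounds $h\,\#\{n:\alpha_n>\delta\}$ independently of $h$.

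In case 2, Lemma 3 shows that the sections of $E_n$ in $N$ orthogonal directions are intervals. So $\mathrm{Per}(E_n)\le2N(8R)^{N-1}$, and case 3 applies.

In all three cases $(\ast)$ gives $n_*h\le T$, with $T$ independent of $h$. Along a subsequence the centers $\xi$ converge. The inclusions defining $\mathrm{dev}$ pass to $L^1$ limits, and $(1+\gamma h)^{-t/h}\to e^{-\gamma t}$. This proves (1.1) for $t>T$. For $t\le T$ it follows from confinement.

**(c)** Suppose the lower limit is zero. Pick $T\ge\max\{T_0,1\}$ with
$$\int_0^{T+1}\alpha(E(t))\,dt<\delta T/10.$$
Since $\alpha$ is continuous in $L^1$, the same inequality holds for the approximating discrete flows with small $h$. This implies (5.1), and we conclude as in (b). Conversely, (1.1) implies that $\alpha(E(t))$ is integrable on $(0,\infty)$. ∎
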